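\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{Fast Gauss Transforms with Arbitrary Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fast Gauss transform evaluates a sum of round Gaussians at many points, to high precision, in nearly linear time. Can the same be done when every Gaussian has its own covariance matrix? We show that in the plane it can, provided that no Gaussian is thinner than a pixel. A sum of $k$ such Gaussians, of any sizes, orientations and eccentricities, can be evaluated at $n$ points of an $N$-pixel image in time $(n+k+N)\,\mathrm{polylog}(nkN/\eps)$. For $n=k=N$, earlier high-precision methods take time about $N^{3/2}$, and we prove that every approximation by disjoint low-rank blocks has size $\Omega(N^{5/4})$. As consequences we obtain space-variant elliptical Gaussian filtering in polylogarithmic time per pixel, and nearly linear time multiplication by anisotropic nonstationary covariance matrices. In three dimensions our method runs in time $\wt O(N^{7/6})$. With no assumption on the widths, we evaluate $n$ Gaussians at $n$ points of $\R^d$ in time $\wt O(n^{2d/(d+1)})$. In the plane this matches the best known exponent for Hopcroft's problem, which is a special case.
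\end{abstract}

\section{Introduction}

Evaluating a weighted sum of $k$ Gaussians at $n$ points is a basic step in statistics, imaging and numerical analysis. The fast Gauss transform of Greengard and Strain \cite{GS91} does this in nearly linear time when the Gaussians share one covariance, and Strain \cite{Strain91} extended it to round Gaussians of different sizes. But many applications use Gaussians that are far from round. An edge-preserving filter stretches its window along the edge at each pixel \cite{CMU10}. A nonstationary Gaussian process attaches a separate covariance matrix to each location \cite{PS06}. Splatting represents a scene by a large number of thin ellipses \cite{ZPBG02,KKLD23}.

The difficulty is that fast summation relies on grouping nearby sources so that they can share an expansion. Two long, thin Gaussians that cross at an angle may have the same center and still have almost nothing in common. An image with $N$ pixels holds about $N$ essentially different Gaussians of this kind, and each of them covers about $\sqrt N$ pixels.

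Consider $N$ Gaussians on such an image. The existing algorithms have one of four limitations. $(1)$ They require the covariances to be scalar multiples of a single matrix \cite{GS91,Strain91,GJRW24,KL24}. $(2)$ They cut each Gaussian into round ones and pay for its eccentricity, which takes time about $N^{3/2}$. $(3)$ They are fast, but replace the Gaussian by a kernel that only resembles it \cite{CMU10,CS12}. $(4)$ They treat the exponent as an inner product in a higher dimension and apply an algorithm for softmax attention \cite{GHSXY26,HC26}, which again takes time about $N^{3/2}$. This leaves two questions. Is there a high-precision Gauss transform that runs in nearly linear time for arbitrary covariances? And what is the cost if the Gaussians may be arbitrarily thin? In the plane, we answer the first question positively for Gaussians that are at least a pixel wide, and we show that the second is governed by Hopcroft's problem.

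\subsection{Gaussians that are at least a pixel wide}

By a \emph{Gaussian} on $\R^d$ we mean a function
\[
g(x)=\exp\big(-(x-\mu)^TQ(x-\mu)\big)
\]
with center $\mu$ and a positive semidefinite matrix $Q$. Its \emph{widths} are the numbers $\sigma_1\ge\dots\ge\sigma_d$ in $(0,\infty]$ such that the $\sigma_i^{-2}$ are the eigenvalues of $Q$. It is \emph{proper} if $Q$ is invertible. Given targets $x_1,\dots,x_n$ and Gaussians $g_1,\dots,g_k$, let $K$ be the $n\times k$ matrix with entries $K_{ij}=g_j(x_i)$.

\begin{definition}
Let $0<\eps<1/2$. An \emph{$\eps$-transform} is an algorithm that, given the targets, the Gaussians and a vector, multiplies the vector by $\wt K$ or by $\wt K^T$, as requested. Here $\wt K$ is a matrix that does not depend on the vector and satisfies $|\wt K_{ij}-K_{ij}|\le\eps$ for all $i,j$.
\end{definition}

In particular, an $\eps$-transform computes each sum $\sum_j w_jg_j(x_i)$ to within $\eps\norm{w}_1$. Our algorithms are deterministic, and their running times include all preprocessing. We count exact operations on real numbers, including floors and elementary functions. The dimension is fixed, and $\wt O$ hides polylogarithmic factors in $n$, $k$, $1/\eps$ and the side length $m\ge2$ of the domain. Our main result is the following.

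\begin{theorem}\label{thm:plane}
For any $n$ targets in $[0,m]^2$ and any $k$ Gaussians whose widths are all at least $1$, there is an $\eps$-transform that runs in time
\[
\wt O(n+k+m^2)\,.
\]
\end{theorem}

\noindent The centers, orientations and larger widths are unrestricted, and the targets need not lie on a grid. The unit of length is arbitrary, so $m$ is the size of the domain divided by the smallest width. We write $N=m^d$ for the number of pixels. The condition on the widths holds for any Gaussian that has been blurred at the pixel scale, as is done against aliasing in splatting \cite{ZPBG02}.

The first consequence is a space-variant filter whose kernel is an actual Gaussian.

\begin{corollary}\label{coro:filter}
Let $f$ be an $m\times m$ image. For each pixel $p$, let $g_p$ be any Gaussian centered at $p$ with widths at least $1$. All of the averages $\sum_q g_p(q)f(q)\big/\sum_q g_p(q)$ can be computed to within $\eps\norm{f}_\infty$ in time $\mathrm{polylog}(m/\eps)$ per pixel.
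\end{corollary}

The second concerns the nonstationary squared exponential covariance of Paciorek and Schervish \cite{PS06}. Kielstra and Lindsey \cite{KL24} gave a log-linear algorithm for it when the matrices $\Sigma_i$ below are scalar multiples of one matrix. In the plane we remove that restriction.

\begin{corollary}\label{coro:cov}
Let $x_1,\dots,x_n\in[0,m]^2$, let $I\preceq\Sigma_i\preceq m^2I$, and let
\[
C_{ij}=\frac{(\det\Sigma_i\det\Sigma_j)^{1/4}}{\det\big((\Sigma_i+\Sigma_j)/2\big)^{1/2}}\,
\exp\big(-(x_i-x_j)^T(\Sigma_i+\Sigma_j)^{-1}(x_i-x_j)\big)\,.
\]
There is a positive semidefinite matrix $\wt C$ with $|\wt C_{ij}-C_{ij}|\le\eps$ that can be applied to a vector in time $\wt O(n+m^2)$.
\end{corollary}

The same algorithm works in three dimensions, with a small polynomial loss.

\begin{theorem}\label{thm:space}
For any $n$ targets in $[0,m]^3$ and any $k$ Gaussians whose widths are all at least $1$, there is an $\eps$-transform that runs in time $\wt O(n+k+m^3+m^2\sqrt k)$.
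\end{theorem}

\noindent For $n=k=N$ this is $\wt O(N^{7/6})$, while approaches $(2)$ and $(4)$ above take time about $N^{5/3}$.

\subsection{Arbitrary widths and low-rank blocks}

When the widths have no lower bound, the problem becomes one of range searching.

\begin{theorem}\label{thm:scattered}
Fix $d\ge2$ and $\gamma>0$. For any $n$ targets and any $k$ Gaussians in $\R^d$, there is an $\eps$-transform that runs in time $\wt O\big((nk)^{d/(d+1)}+k+n^{1+\gamma}\big)$.
\end{theorem}

\begin{remark}
Hopcroft's problem asks whether any of $n$ points lies on any of $k$ lines. If the points and the equations $\ell_j(x)=0$ of the lines are integral, take $g_j=\exp(-\ln(4k)\,\ell_j^2)$, unit weights and $\eps=1/(8k)$. Rounding the output then gives the number of lines through each point. So in the plane, an exponent below $4/3$ in Theorem~\ref{thm:scattered} for $k=n$ would improve the best known exponent for Hopcroft's problem \cite{Mat93,CZ22}.
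\end{remark}

Treecodes and hierarchical matrices \cite{Hack15} approximate $K$ in a particular form. A \emph{block approximation} is a matrix that vanishes outside a family of pairwise disjoint blocks $P_b\times S_b$, where $P_b$ is any set of rows and $S_b$ is any set of columns. If it has rank $r_b$ on block $b$, its \emph{size} is $\sum_b r_b(|P_b|+|S_b|)$. We determine how well such approximations can do on an image.

\begin{theorem}\label{thm:blocks}
\begin{enumerate}
\item Consider any $n$ targets in the plane and $k$ proper Gaussians with $\sigma_1/\sigma_2\le\kappa$, whose smaller widths vary by a factor of at most $\Delta\ge2$. There is an $\eps$-transform that runs in time $\wt O\big((n+k+\sqrt{nk\kappa})\log\Delta\big)$. Its matrix $\wt K$ is a block approximation whose size obeys the same bound.
\item For every integer $m\ge2$ there are at most $5m^2$ Gaussians, with widths at least $1/\sqrt2$, such that on the targets $\{1,\dots,m\}^2$ every block approximation with entrywise error at most $1/(20m)$ has size at least $m^{5/2}/324$.
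\end{enumerate}
\end{theorem}

\noindent Claim~\ref{claim:window} below reduces the setting of Theorem~\ref{thm:plane} to $\kappa,\Delta=O(m)$. So for $n,k=O(N)$ and suitable inverse polynomial error, the worst-case size of the best block approximation is $N^{5/4}$ up to logarithmic factors. In particular, no fast multipole scheme with polylogarithmic ranks, tree depth and interaction lists can achieve Theorem~\ref{thm:plane}.

We do not know whether nearly linear time is possible in three dimensions. We have also made no attempt to optimize the logarithmic factors, which are large in our analysis, and we do not analyze rounding errors.

\subsection{Related work}

\paragraph{Fast Gauss Transforms and Filters} The transform of \cite{GS91} has been extended to variable scales \cite{Strain91} and to adaptive discretizations \cite{GJRW24}, and its complexity has been studied as the dimension grows \cite{ACSS20}. Convolution with a single anisotropic Gaussian can be done by recursive filters \cite{GSW03}. The closest work on the space-variant problem is by Chaudhury, Mu\~noz-Barrutia and Unser \cite{CMU10}, with improvements in \cite{CS12}. They filter with box splines in constant time per pixel. At a fixed order these kernels are not arbitrarily close to Gaussians, and the number of finite differences grows exponentially with the order. Kielstra and Lindsey \cite{KL24} use Chebyshev interpolation in a scalar width, together with a factorization of the covariance into two Gauss transforms. We use the same factorization for Corollary~\ref{coro:cov}.

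\paragraph{Multilevel Algorithms for Line Integrals} The idea of building long segments from shorter ones with fewer directions underlies the fast Radon transforms of G\"otz and Druckm\"uller \cite{GD96} and Brady \cite{Brady98}, the line integral algorithm of Brandt and Dym \cite{BD99}, and hierarchical backprojection \cite{BB00}. Our algorithm uses this idea, and combines it with Chebyshev interpolation at each level, as in \cite{FD09,CDY09}. Those line integral algorithms work with a structured family of segments at one resolution. Here we need a guarantee for an unstructured list of Gaussians of all shapes, at a cost polylogarithmic in the error.

\paragraph{Gaussian Multipliers} Evenly spaced Gaussians form a partition of unity up to an exponentially small error \cite{MS07}. Liu, Li and Moitra \cite{LLM22} multiply by such Gaussians in order to localize univariate mixtures, and use the partition to write a Gaussian as a sum of narrower ones. Claim~\ref{claim:window} and Lemma~\ref{lem:cut} are multivariate forms of these two tools.

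\paragraph{Attention and Range Searching} Gupta, Huang, Saha, Xu and Ye \cite{GHSXY26} combine polynomial approximation with range searching to compute softmax attention in subquadratic time in fixed dimension. Huang and Chen \cite{HC26} match the best known bounds for maximum inner product search. A quadratic in two or three variables is an inner product in dimension $6$ or $10$, where those bounds have exponents $3/2$ and $5/3$. Theorem~\ref{thm:scattered} is a short application of the technique of \cite{GHSXY26}. It gains by searching in $\R^d$ itself, which is possible because we ask only for additive error.

\section{Technical overview}\label{sec:overview}

Theorems~\ref{thm:plane} and~\ref{thm:space} come from alternating two operations on a weighted list of Gaussians. One makes the list short, and the other makes its members small. Throughout, $L\ge60$ is a precision parameter, and
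\[
\delta=e^{-L},\qquad \eta=1/L\,.
\]

\subsection{Well-conditioned case}

Suppose that one affine change of variables brings a set of Gaussians very close to $e^{-|u|^2}$. A Gaussian depends analytically on its parameters, so all members of the set are, up to error $\delta$, combinations of the same $L^{O(1)}$ Gaussians. We can therefore merge the set, however large it is, into $L^{O(1)}$ terms.

How many such sets do we need? In an $m\times m$ square, a Gaussian with widths $\sigma_1\ge\sigma_2$ has about $m^2/(\sigma_1\sigma_2)$ distinguishable positions and $\sigma_1/\sigma_2$ distinguishable orientations. The product is $m^2/\sigma_2^2$, which does not depend on $\sigma_1$. So in the plane, every list can be merged into one of length $\wt O(m^2)$. In three dimensions the count is $m^3\sigma_1/(\sigma_2\sigma_3^3)$, and only the ratio $\sigma_1/\sigma_2$ can make it too large. The precise statement is proved in Appendix~\ref{app:merge}.

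\begin{lemma}[Merging]\label{lem:merge}
Let $d\in\{2,3\}$. There is a rule that assigns to every proper Gaussian $g$ a list of $\Lambda=L^{O(1)}$ proper Gaussians $g_\nu$, called its \emph{nodes}, and real coefficients $\lambda_\nu$. They are computable in time $L^{O(1)}$ and have the following properties.
\begin{enumerate}
\item $\norm{g-\sum_\nu\lambda_\nu g_\nu}_\infty\le\delta$ and $\sum_\nu|\lambda_\nu|\le\Lambda$.
\item The $i$-th width of each node is within a factor $1+7\eta$ of the $i$-th width of $g$. The center of each node is within distance $\sigma_1(g)$ of the center of $g$.
\item Let $r,\rho\ge1$. Consider all Gaussians with center in a given ball of radius $r$ and widths in $[1/4,r]$, and with $\sigma_1\le\rho\sigma_2$ if $d=3$. Together they have at most $(L\log 2r)^{O(1)}\,r^d\rho^{d-2}$ distinct nodes.
\end{enumerate}
\end{lemma}

\subsection{Localization}

Merging alone is not enough, because each node may still cover many targets. We shrink Gaussians by multiplying them by other Gaussians. A single multiplication confines everything to a neighborhood of the domain.

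\begin{claim}\label{claim:window}
Let $M(x)=\exp(-|x|^2/m^2)$ and let $g$ be a Gaussian with widths at least $1$. Then $Mg=\alpha g'$, where $0<\alpha\le1$ and $g'$ is a proper Gaussian with widths in $[1/2,m]$ and center of norm at most $m\sqrt{\ln(1/\alpha)}$.
\end{claim}
\begin{proof}
Completing the square gives $Mg=\alpha g'$, where $g'$ has matrix $Q+m^{-2}I$. Its eigenvalues lie in $[m^{-2},2]$. At the center $\mu'$ of $g'$ we have $\alpha=M(\mu')g(\mu')\le M(\mu')\le1$.
\end{proof}

Since $1/M\le e^d$ on $[0,m]^d$, we can divide by $M$ at the end and lose only a constant factor in the error. Next we multiply by a partition of unity, which cuts a Gaussian across its longest axis.

\begin{lemma}[Cutting]\label{lem:cut}
Let $g$ be a proper Gaussian with widths $\sigma_1\ge\dots\ge\sigma_d$, and let $1<t\le e^L$. In time $O(Lt)$ we can compute at most $7Lt$ Gaussians $g_l$ and weights $a_l\ge0$ such that
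\[
\Big\Vert g-\sum_l a_lg_l\Big\Vert_\infty\le2\delta,\qquad \sum_l a_l\le2t\,.
\]
Each $g_l$ has widths $\sigma_1/t,\sigma_2,\dots,\sigma_d$ in some order, and its center is within distance $3\sqrt L\,\sigma_1$ of the center of $g$.
\end{lemma}
\begin{proof}
Let $s$ be the coordinate along the longest axis, measured from the center. Then $g$ is $e^{-s^2/\sigma_1^2}$ times a Gaussian in the orthogonal coordinates. Put $\tau=\sigma_1/t$, and define $b\ge\tau$ by $\tau^{-2}=\sigma_1^{-2}+b^{-2}$. Let $z_l=lb/\sqrt L$. Poisson summation gives
\[
\frac1{\sqrt{\pi L}}\sum_{l\in\Z}e^{-(s-z_l)^2/b^2}=\sum_{q\in\Z}e^{-\pi^2q^2L}\,e^{2\pi iqs\sqrt L/b}\,,
\]
and the right side is within $\delta$ of $1$. Multiply $g$ by the left side. Completing the square,
\[
e^{-s^2/\sigma_1^2}\,e^{-(s-z_l)^2/b^2}=e^{-l^2/(Lt^2)}\,e^{-(s-z_l\tau^2/b^2)^2/\tau^2}\,.
\]
So $g$ is within $\delta$ of $\sum_{l\in\Z}a_lg_l$, where $a_l=(\pi L)^{-1/2}e^{-l^2/(Lt^2)}$ and $g_l$ has the stated widths. The center of $g_l$ is displaced by at most $|l|\tau/\sqrt L$.

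Keep the terms with $|l|\le J=\lceil2Lt\rceil$. Since $J\le 3Lt$, the number of terms and the displacements are as claimed. Comparing sums with integrals, we get $\sum_la_l\le1+t\le 2t$ and
\[
\sum_{|l|>J}a_l\le t\,\mathrm{erfc}\big(J/(t\sqrt L)\big)\le te^{-4L}\le\delta\,.\qedhere
\]
\end{proof}

\subsection{Alternating the two operations}

Cutting every Gaussian down to pixel size at once would create up to $m^{d-1}$ pieces from each. Instead we cut with $t=2$ and merge immediately. Each cut multiplies the length of the list by $O(L)$, and in the plane each merge brings it back to $\wt O(m^2)$. After $O(\log m)$ rounds every Gaussian has constant size, and each target is near only polylogarithmically many of them. The coefficients can grow by a factor $L^{O(1)}$ per round, so we take $L$ of order $\log^2(m/\eps)$ to absorb the loss.

In three dimensions we begin with one extra cut, which enforces $\sigma_1\le\rho\sigma_2$. This costs $\wt O(k+km/\rho)$, and the later lists have length $\wt O(m^3\rho)$. Balancing the two terms gives Theorem~\ref{thm:space}.

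\subsection{Arbitrary widths and the lower bound}

A Gaussian is close to a polynomial of degree $O(\log 1/\eps)$ on the region where it is not negligible. We can enclose that region in a simplex, or cover it by rectangles from a small family of tilings. Summing Gaussians then becomes summing coefficient vectors over ranges. The two choices give Theorem~\ref{thm:scattered} and the first part of Theorem~\ref{thm:blocks}.

For the lower bound we take Gaussians concentrated along lines. We correlate $K$ with a matrix that oscillates across the same lines. The large sieve bounds the operator norm of this matrix, and this limits how much of the correlation one low-rank block can supply.

\subsection{Paper organization}

Appendix~\ref{app:merge} treats the well-conditioned case and proves Lemma~\ref{lem:merge}. Appendix~\ref{app:full} gives the full algorithm and proves Theorems~\ref{thm:plane} and~\ref{thm:space} and the two corollaries. Appendix~\ref{app:arbitrary} contains the algorithms for arbitrary widths, and Appendix~\ref{app:lower} contains the lower bound. The standard results that we quote are collected in Appendix~\ref{app:tools}.

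\appendix

\section{Well-Conditioned Case: Merging Gaussians}\label{app:merge}

We prove Lemma~\ref{lem:merge} in three steps. We first interpolate Gaussians that are close to the standard one. We then round each Gaussian to a coordinate system in which it is close to the standard one, and finally we count these coordinate systems. In this section $d\in\{2,3\}$, and $D=d(d+3)/2$ is the number of parameters of a Gaussian.

\subsection{Interpolating Near the Standard Gaussian}

For a lower triangular $d\times d$ matrix $E$ and a vector $e$, write $\theta=(E,e)$, viewed as a list of $D$ numbers, and define
\[
G_\theta(u)=\exp(-z^Tz),\qquad z=(I+E)(u-e)\,.
\]

\begin{lemma}\label{lem:interp}
There is a set of $\Lambda=L^{O(1)}$ points $\theta_\nu\in[-\eta,\eta]^D$ with the following property. For every $\theta\in[-\eta,\eta]^D$ we can compute, in time $L^{O(1)}$, coefficients $\lambda_\nu$ with $\sum_\nu|\lambda_\nu|\le\Lambda$ such that
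\[
\Big|G_\theta(u)-\sum_\nu\lambda_\nu G_{\theta_\nu}(u)\Big|\le\delta\qquad\text{for all }u\in\R^d\,.
\]
\end{lemma}
\begin{proof}
Fix $u\in\R^d$. The function $\theta\mapsto G_\theta(u)$ is entire. Suppose that the entries of $\theta$ are complex numbers of modulus at most $1/30$. Then $z=u+v$, where $v=Eu-(I+E)e$ satisfies $|v|\le(|u|+1)/10$. Hence
\[
\operatorname{Re}(z^Tz)\ge|u|^2-2|u||v|-|v|^2\ge0.79|u|^2-0.22|u|-0.01\ge-0.03\,,
\]
and $|G_\theta(u)|\le2$. This bound does not depend on $u$.

Since $\eta\le1/60$, Cauchy's estimate shows that the Taylor term with multi-index $\beta$ has modulus at most $2\cdot2^{-|\beta|}$ on $[-\eta,\eta]^D$. Discarding all terms in which some $\beta_i\ge p$ therefore changes the function by at most $D2^{D+1-p}$ on this cube.

Let the $\theta_\nu$ be the product grid with $p$ Chebyshev points in each coordinate, and let $\lambda_\nu$ be the Lagrange basis polynomials evaluated at $\theta$. Set $\Lambda=p^D$. Fact~\ref{fact:lebesgue} gives $\sum_\nu|\lambda_\nu|\le\Lambda$. Interpolation reproduces the terms that we kept, so its error is at most $(1+p^D)D2^{D+1-p}$. This is at most $\delta$ for some $p=O(L)$.
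\end{proof}

\subsection{Rounding to an Anchor}

Let $g$ be a proper Gaussian with center $\mu$ and matrix $Q$. By Fact~\ref{fact:cholesky} we can write $\Pi Q^{-1}\Pi^T=US^2U^T$. Here $\Pi$ is a permutation matrix, $S=\mathrm{diag}(s_1,\dots,s_d)$ with $s_1\ge\dots\ge s_d>0$, and $U$ is unit lower triangular with entries in $[-1,1]$. Put $V=U^{-1}$. Then
\[
g(x)=\exp\big(-|A(x-\mu)|^2\big),\qquad A=S^{-1}V\Pi\,.
\]
Because $d\le3$, the entries of $V$ lie in $[-2,2]$ and $\norm U,\norm V\le3$. The widths of $g$ are the singular values of $US$, so
\begin{equation}\label{eq:compare}
s_i/3\le\sigma_i\le3s_i\,.
\end{equation}
We round $S$, $V$ and $\mu$, in that order.

\paragraph{Scales} Let $\wh s_i$ be the largest integer power of $1+\eta$ that is at most $s_i$, and let $\wh S=\mathrm{diag}(\wh s_1,\dots,\wh s_d)$. We still have $\wh s_1\ge\dots\ge\wh s_d$.

\paragraph{Shears} We construct a unit lower triangular matrix $\wh V$ and a strictly lower triangular matrix $F$ with $V=(I+F)\wh V$. In position $(i,l)$ with $l<i$, this equation reads
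\[
\wh V_{il}+F_{il}=V_{il}-\sum_{l<l'<i}F_{il'}\wh V_{l'l}\,.
\]
Process the rows in increasing order, and within row $i$ take $l=i-1,\dots,1$. The right side is then known when we reach it. Let $\wh V_{il}$ be the nearest integer multiple of $\eta\wh s_i/\wh s_l$, and let $F_{il}$ be the remainder. Thus $|F_{il}|\le\eta\wh s_i/\wh s_l\le\eta$, and the entries of $\wh V$ lie in $[-3,3]$.

\paragraph{Center} Put $A_0=\wh S^{-1}\wh V\Pi$. Define $\mu_0$ by letting $A_0\mu_0$ be the point of $\eta\Z^d$ nearest to $A_0\mu$.

\medskip
Ties are broken by any fixed rule. We call $(A_0,\mu_0)$ the \emph{anchor} of $g$.

\begin{claim}\label{claim:anchor}
We have $g(x)=G_\theta\big(A_0(x-\mu_0)\big)$ for some $\theta=(E,e)\in[-\eta,\eta]^D$.
\end{claim}
\begin{proof}
Set $I+E=S^{-1}(I+F)\wh S$ and $e=A_0(\mu-\mu_0)$. Then $A=(I+E)A_0$, which gives the identity. The matrix $E$ is lower triangular. Its diagonal entries are $\wh s_i/s_i-1$, and its other entries are $F_{il}\wh s_l/s_i$. All of these have absolute value at most $\eta$, and so do the entries of $e$.
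\end{proof}

\subsection{Counting the Anchors}

\begin{claim}\label{claim:count}
The Gaussians described in item 3 of Lemma~\ref{lem:merge} have at most $(L\log2r)^{O(1)}\,r^d\rho^{d-2}$ distinct anchors.
\end{claim}
\begin{proof}
By \eqref{eq:compare}, each $\wh s_i$ lies in $[1/13,3r]$. So there are $O(L\log2r)^d$ choices for $\Pi$ and $\wh S$. Fix one of them.

For $l<i$, the entry $\wh V_{il}$ is a multiple of $\eta\wh s_i/\wh s_l$ in $[-3,3]$, so it takes $O(L\wh s_l/\wh s_i)$ values. Now fix $\wh V$ as well. Row $i$ of $A_0$ has norm at most $5/\wh s_i$. As $\mu$ ranges over a ball of radius $r$, the $i$-th coordinate of $A_0\mu_0$ therefore takes $O(1+Lr/\wh s_i)=O(Lr/\wh s_i)$ values. The number of anchors with the given $\Pi$ and $\wh S$ is thus at most
\[
L^{O(1)}\prod_{l<i}\frac{\wh s_l}{\wh s_i}\;\prod_i\frac r{\wh s_i}=L^{O(1)}\,r^d\prod_{i=1}^d\wh s_i^{\;d-2i}\,.
\]
For $d=2$ the last product is $\wh s_2^{\,-2}=O(1)$. For $d=3$ it is $\wh s_1/(\wh s_2\wh s_3^{\,3})$, which is $O(\rho)$ by \eqref{eq:compare}.
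\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Let $(A_0,\mu_0)$ be the anchor of $g$, and let $\theta=(E,e)$ be as in Claim~\ref{claim:anchor}. Define the nodes by $g_\nu(x)=G_{\theta_\nu}(A_0(x-\mu_0))$, and take the coefficients from Lemma~\ref{lem:interp}. This gives item 1. The nodes depend only on the anchor, so item 3 follows from Claim~\ref{claim:count}.

For item 2, write $\theta_\nu=(E',e')$. The node has the form $\exp(-|A'(x-\mu')|^2)$, where
\[
A'=(I+E')(I+E)^{-1}A,\qquad \mu'-\mu=A^{-1}(I+E)(e'-e)\,.
\]
Since $\norm E,\norm{E'}\le3\eta$, corresponding singular values of $A'$ and $A$ differ by a factor of at most $(1+3\eta)/(1-3\eta)\le1+7\eta$. The widths are their reciprocals. Finally, $|\mu'-\mu|\le\sigma_1(1+3\eta)\cdot2\sqrt3\,\eta\le\sigma_1$.
\end{proof}

\section{The Anisotropic Gauss Transform: Full Version}\label{app:full}

We prove Theorems~\ref{thm:plane} and~\ref{thm:space} together. Set
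\[
T=\lceil d\log_2(4m)\rceil+4,\qquad L=C_0\ln^2(m/\eps),\qquad
\rho=\begin{cases}1&\text{if }d=2,\\ \max(1,\sqrt k/m)&\text{if }d=3,\end{cases}
\]
where $C_0$ is a sufficiently large absolute constant. In particular, we may assume that
\begin{equation}\label{eq:drift}
(1+7\eta)^T\le2\,.
\end{equation}

\subsection{The Algorithm}

The input is a weight vector $w$. We maintain an \emph{active list} and a \emph{final list} of weighted Gaussians. When we replace a Gaussian by a linear combination, the coefficients are multiplied by its weight.

\begin{enumerate}
\item Write $Mg_j=\alpha_jg_j'$ as in Claim~\ref{claim:window}. If $\alpha_j\ge\delta$, put $g_j'$ on the active list with weight $\alpha_jw_j$.
\item If $d=3$, cut each active Gaussian with $\sigma_1>\rho\sigma_2$ by Lemma~\ref{lem:cut}, using $t=\sigma_1/(\rho\sigma_2)$.
\item Repeat the following for $T$ rounds.
\begin{enumerate}
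\item Replace each active Gaussian by its nodes from Lemma~\ref{lem:merge}. Sort the list, and combine equal nodes by adding their weights.
\item Move every node with $\sigma_1\le2$ to the final list.
\item Cut each remaining node by Lemma~\ref{lem:cut}, using $t=2$.
\end{enumerate}
\item For each target $x_i$, add up the values at $x_i$ of the weighted Gaussians on the final list whose centers are within distance $2\sqrt L$ of $x_i$. Divide the result by $M(x_i)$.
\end{enumerate}

In step 2 we have $t\le2m/\rho\le e^L$, so Lemma~\ref{lem:cut} applies. The Gaussians on the lists do not depend on $w$, since we keep entries whose weight is zero. Each step multiplies the vector of weights by an explicitly listed sparse matrix. The output is therefore $\wt Kw$ for a fixed matrix $\wt K$. Applying the transposed matrices in reverse order computes $\wt K^Tv$ in the same time.

\subsection{Structural Properties}

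\begin{claim}\label{claim:invariant}
Every Gaussian that appears in step 3 has widths in $[1/4,2m]$ and center of norm at most $L^2m$. If $d=3$, it also satisfies $\sigma_1\le8\rho\sigma_2$. After round $T$ the active list is empty.
\end{claim}
\begin{proof}
Trace a Gaussian back to the start of step 3, choosing any one parent whenever equal nodes were combined. The chain contains at most $T$ merges and $T$ cuts. Its first member has widths in $[1/2,m]$ and center of norm at most $4\sqrt L\,m$. If $d=3$, this member also has $\sigma_1\le\rho\sigma_2$.

A cut in step 3(c) replaces the largest width by a smaller one that still exceeds $1$. A merge changes each width by a factor of at most $1+7\eta$. By \eqref{eq:drift}, all widths remain in $[1/4,2m]$. It follows that a merge moves the center by at most $2m$, and a cut moves it by at most $6\sqrt L\,m$. So the center has norm at most $(4+8T)\sqrt L\,m\le L^2m$.

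Next consider the ratio of the two largest widths. If $\sigma_1/2\ge\sigma_2$, a cut halves this ratio. Otherwise the largest width after the cut is $\sigma_2$, and the second largest is at least $\sigma_1/2\ge\sigma_2/2$, so the new ratio is at most $2$. The merges multiply the ratio by at most $(1+7\eta)^{2T}\le4$ in total. For $d=3$ it therefore never exceeds $4\max(\rho,2)\le8\rho$.

Finally, a Gaussian that is still active after round $T$ has been cut $T$ times, and each cut halves the product of its widths. That product is then at most $2^dm^d2^{-T}<4^{-d}$. This is impossible, because every width is at least $1/4$.
\end{proof}

\subsection{Finishing the Proof}

\begin{proof}[Proof of Theorems~\ref{thm:plane} and~\ref{thm:space}]
We first bound the error. Column $j$ of $\wt K$ is the output when $w$ is the $j$-th standard basis vector, so consider this input. We compare $Mg_j$, in the supremum norm, with the weighted sum of all Gaussians on the two lists.

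Steps 1 and 2 introduce error at most $3\delta$, and they leave total absolute weight at most $4m$. Suppose that a round starts with total absolute weight $W$ on the active list. The merge introduces error at most $\delta W$ and raises the weight to at most $\Lambda W$. The cut introduces error at most $2\delta\Lambda W$ and raises the weight to at most $4\Lambda W$. A Gaussian on the final list is at most $\delta$ at distance $2\sqrt L$ or more from its center. So the terms from this round that step 4 omits contribute at most $\delta\Lambda W$.

The active list ends up empty, and $1/M(x_i)\le e^3$. Summing over the rounds, we get
\[
|\wt K_{ij}-K_{ij}|\le e^3\delta\big(3+4mT(4\Lambda)^T\big)=\delta\cdot\exp\big(O(\log m\cdot\log L)\big)\,.
\]
The implied constant does not depend on $C_0$. When $C_0$ is large enough, the right side is at most $e^{-L/2}\le\eps$.

Now we bound the running time. Steps 1 and 2 and the first merge take time $\wt O(k)$ if $d=2$, and $\wt O(k+km/\rho)$ if $d=3$. By Claim~\ref{claim:invariant}, item 3 of Lemma~\ref{lem:merge} applies to every merge, with radius $L^2m$ and ratio $8\rho$. So each merge leaves $\wt O(m^d\rho^{d-2})$ nodes. The following cut and merge take time $\wt O(1)$ for each of these nodes.

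For step 4, sort the final list by the unit cube that contains the center. For each target we inspect the $O(L^{d/2})$ cubes within distance $2\sqrt L$ of it. A node found there has $\sigma_1\le2$. By item 2 of Lemma~\ref{lem:merge} and Claim~\ref{claim:invariant}, it is a node of a Gaussian with widths in $[1/4,3]$ whose center is within distance $2\sqrt L+5$ of the target. Item 3, with this radius and ratio $12$, shows that each round contributes $\wt O(1)$ such nodes. So step 4 takes time $\wt O(1)$ per target, in addition to the sorting.

For $d=2$ the total is $\wt O(n+k+m^2)$. For $d=3$ it is $\wt O(n+k+km/\rho+m^3\rho)$, which is $\wt O(n+k+m^3+m^2\sqrt k)$ by our choice of $\rho$.
\end{proof}

\subsection{Filters and Covariance Matrices}

\begin{proof}[Proof of Corollary~\ref{coro:filter}]
Take the pixels as targets and the $g_p$ as Gaussians. The numerators and denominators are the entries of $K^Tf$ and $K^T\mathbf 1$. Theorem~\ref{thm:plane}, with accuracy $\eps/(4m^2)$, computes them to within $\eps\norm f_\infty/4$ and $\eps/4$ respectively. Each true denominator is at least $g_p(p)=1$, and each true average is at most $\norm f_\infty$ in absolute value. So each quotient has error at most $\eps\norm f_\infty$.
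\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:cov}]
Let $g_i$ be the Gaussian with center $x_i$ and matrix $\Sigma_i^{-1}$, and let $c_i=(2/\pi)^{1/2}(\det\Sigma_i)^{-1/4}\le1$. Completing the square gives
\[
C_{ij}=c_ic_j\int_{\R^2}g_ig_j\,.
\]
In particular, $C_{ij}\le1$ by the Cauchy--Schwarz inequality.

Let $\ell$ be a large constant multiple of $\ln(m/\eps)$, and let $h=\ell^{-1/2}$. The product $g_ig_j$ is a multiple of a Gaussian with widths at least $1/\sqrt2$. By Poisson summation, replacing its integral by $h^2$ times its sum over $h\Z^2$ causes a relative error of at most
\[
\sum_{q\in\Z^2\setminus\{0\}}e^{-\pi^2|q|^2\ell/2}=O(e^{-\ell})\,.
\]
Let $Y$ be the set of points of $h\Z^2$ within distance $m\sqrt\ell$ of $[0,m]^2$, so that $|Y|=\wt O(m^2)$. The widths of $g_i$ are at most $m$, so restricting the sum to $Y$ causes a further error of $O(m^2e^{-\ell/2})$.

Let $K$ be the matrix of the Gaussians $g_i$ at the targets $Y$, and let $B=\mathrm{diag}(c_i)$. We have shown that $h^2BK^TKB$ is entrywise within $\eps/2$ of $C$. After a translation, the targets lie in a square of side $\wt O(m)$. Apply Theorem~\ref{thm:plane} with accuracy $\eps/(6|Y|)$, and take $\wt C=h^2B\wt K^T\wt KB$. This changes each entry by at most $\eps/2$, and $\wt C$ is positive semidefinite.
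\end{proof}

\section{Gaussians of Arbitrary Width}\label{app:arbitrary}

Write $|v|_Q=(v^TQv)^{1/2}$, and let $R=1+\sqrt{\ln(1/\eps)}$. A Gaussian is at most $\eps$ outside its \emph{core} $\{x:|x-\mu|_Q\le R\}$.

\begin{claim}\label{claim:poly}
Fix a constant $c\ge1$. For any Gaussian $g$ we can compute, in time $\mathrm{polylog}(1/\eps)$, a polynomial of degree $O(R^2)$ that is within $\eps$ of $g$ on $\{x:|x-\mu|_Q\le cR\}$.
\end{claim}
\begin{proof}
On $[0,c^2R^2]$, the first $p$ terms of the Taylor series of $e^{-s}$ have error at most $(ec^2R^2/p)^p$. For $p=\lceil e^2c^2R^2\rceil$ this is at most $e^{-p}\le\eps$. Substitute $s=|x-\mu|_Q^2$ and expand in monomials.
\end{proof}

\subsection{Enclosing the Core in a Simplex}

\begin{proof}[Proof of Theorem~\ref{thm:scattered}]
Choose $\zeta>0$ so that $\zeta|x_i-\mu_j|^2\le\eps/2$ for all $i,j$, using a bounding box of the targets and centers. Adding $\zeta I$ to every $Q_j$ changes the entries of $K$ by at most $\eps/2$. After halving $\eps$, we may therefore assume that all of the Gaussians are proper.

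Let $\Omega_j$ be a simplex that is regular with respect to $|\cdot|_{Q_j}$ and circumscribed about the core of $g_j$. It lies within distance $dR$ of $\mu_j$ in this norm. Let $\sum_\beta c_{j\beta}x^\beta$ be the polynomial from Claim~\ref{claim:poly} with $c=d$, and let $Z_{ij}$ be the indicator that $x_i\in\Omega_j$. Then
\[
\wt K_{ij}=Z_{ij}\sum_\beta c_{j\beta}x_i^\beta
\]
is within $\eps$ of $K_{ij}$. The matrix $\wt K$ is a sum of $\wt O(1)$ copies of $Z$ with rescaled rows and columns. So it suffices to multiply by $Z$ and by $Z^T$.

Multiplying by $Z^T$ amounts to $k$ simplex range queries on the weighted targets. Apply Fact~\ref{fact:range} with $s=\min\big(n^d,\max(n,(nk)^{d/(d+1)})\big)$. The total time is $\wt O\big((nk)^{d/(d+1)}+k+n^{1+\gamma}\big)$. Recording the additions performed gives a straight-line program for $Z^T$ of at most this length. Fact~\ref{fact:transpose} turns it into a program for $Z$.
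\end{proof}

\subsection{Covering the Core by Tiles}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}, part 1]
Let $\rho=\max(1,\sqrt{k\kappa/n})$. For each Gaussian, make the following choices. Let $s$ be the largest power of two that is at most $\sigma_2$. Let $a\ge1$ be the largest power of two that is at most $\min(\rho,\sigma_1/s)$. Let $\phi\in[0,\pi)$ be a multiple of $\pi/a$ within angle $\pi/(2a)$ of the long axis. Assign to the Gaussian the tiling of the plane by half-open $as\times s$ rectangles that has a vertex at the origin and sides of length $as$ in direction $\phi$. In all, $O(\rho\log\Delta)$ tilings are used.

In the norm $|\cdot|_Q$, the two sides of a tile have lengths at most
\[
\frac{as}{\sigma_1}+\frac{as}{\sigma_2}\cdot\frac\pi{2a}\le1+\frac\pi2\qquad\text{and}\qquad\frac s{\sigma_2}\le1\,.
\]
The Gaussian \emph{selects} the tiles of its tiling that meet its core. These tiles lie in $\{x:|x-\mu|_Q\le R+4\}$. Comparing areas, their number is at most
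\[
\frac{\pi(R+4)^2\sigma_1\sigma_2}{as^2}=O\big(R^2(1+\kappa/\rho)\big)\,.
\]
We can list them by a search through neighboring tiles, starting at the tile that contains $\mu$. On the selected tiles we replace the Gaussian by its polynomial from Claim~\ref{claim:poly} with $c=5$, and elsewhere we replace it by zero. This defines $\wt K$.

To apply $\wt K$, add up, for each tile, the weighted coefficient vectors of the Gaussians that selected it. Then, for each target and each tiling, evaluate the polynomial stored in the tile that contains the target. The transpose is applied by reversing these steps. The time is
\[
\wt O\big(k(1+\kappa/\rho)+n\rho\log\Delta\big)=\wt O\big((n+k+\sqrt{nk\kappa})\log\Delta\big)\,.
\]
Each tile gives a block, formed by the targets in the tile and the Gaussians that selected it. The blocks are disjoint because each Gaussian uses only one tiling. Each block has rank $O(R^4)$, so the size obeys the same bound.
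\end{proof}

\section{Lower Bound for Block Approximations}\label{app:lower}

We prove the second part of Theorem~\ref{thm:blocks}. Index the rows by $(x,y)\in\{1,\dots,m\}^2$, and the columns by integer pairs $(a,b)$ with $1\le a\le m$ and $|b|\le2m$. There are at most $5m^2$ columns. For each row and column, put
\[
t=y-b-\frac{ax}m,\qquad K_{(x,y),(a,b)}=e^{-t^2},\qquad H_{(x,y),(a,b)}=\int_1^2e^{i\omega t}\,d\omega\,.
\]
Each column of $K$ consists of the values of a Gaussian with widths $\infty$ and $(1+a^2/m^2)^{-1/2}\ge1/\sqrt2$. The entries of $H$ have modulus at most $1$. Write $\langle A,B\rangle$ for the sum of the entrywise products of two matrices.

\begin{claim}\label{claim:corr}
We have $\operatorname{Re}\langle K,H\rangle\ge0.6\,m^3$ and $\norm K_F^2\le3m^3$.
\end{claim}
\begin{proof}
Fix $x$, $y$ and $a$, and let $t_0=y-ax/m\in[-m,m]$. For $\omega\in[1,2]$, Poisson summation gives
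\[
\sum_{b\in\Z}e^{-(t_0-b)^2}e^{i\omega(t_0-b)}=\sqrt\pi\sum_{q\in\Z}e^{-(2\pi q-\omega)^2/4}\,e^{2\pi iqt_0}\,.
\]
In the sum on the right, the term $q=0$ is at least $e^{-1}$, and the other terms have total modulus at most $0.011$. So the real part of the right side is at least $0.63$. The terms on the left with $|b|>2m$ have $|t_0-b|\ge3$, and they contribute at most $0.001$. Integrating over $\omega$ and summing over the $m^3$ triples $(x,y,a)$ proves the first bound. The second follows from $\sum_{b\in\Z}e^{-2(t_0-b)^2}\le1+\sqrt{\pi/2}\le3$.
\end{proof}

\begin{claim}\label{claim:sieve}
The operator norm of $H$ satisfies $\norm H^2\le320\,m$.
\end{claim}
\begin{proof}
Let $f$ and $h$ be vectors indexed by the rows and the columns. Put $\wh f(x,\omega)=\sum_yf(x,y)e^{i\omega y}$ and $\wh h(a,\omega)=\sum_bh(a,b)e^{-i\omega b}$. Then
\[
f^THh=\int_1^2\sum_{x,a}\wh f(x,\omega)\,\wh h(a,\omega)\,e^{-i\omega ax/m}\,d\omega\,.
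\]
For $\omega\in[1,2]$, the $m$ numbers $-\omega a/(2\pi m)$ are separated modulo $1$ by at least $1/(2\pi m)$. By Fact~\ref{fact:sieve}, the matrix $(e^{-i\omega ax/m})_{x,a}$ has squared operator norm at most $m+2\pi m\le8m$. Now apply the Cauchy--Schwarz inequality in $\omega$, and then Parseval's identity on $[0,2\pi]$. This gives $|f^THh|\le2\pi\sqrt{8m}\,\norm f_2\norm h_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}, part 2]
Let $\wt K$ be a block approximation of size $\mathcal S$ with entrywise error at most $1/(20m)$. The matrices have at most $5m^4$ entries, so Claim~\ref{claim:corr} gives
\[
|\langle\wt K,H\rangle|\ge0.6\,m^3-m^3/4\ge m^3/3,\qquad\norm{\wt K}_F\le2m^{3/2}\,.
\]
Index the blocks by $j$, and let $\wt K_j$ and $H_j$ be the restrictions to $P_j\times S_j$. Claim~\ref{claim:sieve} and the bound on the entries of $H$ give
\[
\norm{H_j}^2\le\min\big(320\,m,\ |P_j||S_j|\big)\le\sqrt{320\,m\,|P_j||S_j|}\le9\sqrt m\,\big(|P_j|+|S_j|\big)\,.
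\]
Since $\wt K_j$ has rank $r_j$, its nuclear norm is at most $\sqrt{r_j}\,\norm{\wt K_j}_F$. The blocks are disjoint, so by the Cauchy--Schwarz inequality,
\[
\frac{m^3}3\le\sum_j\sqrt{r_j}\,\norm{\wt K_j}_F\,\norm{H_j}
\le\norm{\wt K}_F\Big(\sum_jr_j\norm{H_j}^2\Big)^{1/2}
\le2m^{3/2}\big(9\sqrt m\,\mathcal S\big)^{1/2}\,.
\]
Rearranging gives $\mathcal S\ge m^{5/2}/324$.
\end{proof}

\section{Basic Tools}\label{app:tools}

\begin{fact}[{\cite[Chapter 15]{Tre13}}]\label{fact:lebesgue}
For the $p$ Chebyshev points of an interval, the absolute values of the Lagrange basis polynomials sum to at most $1+\frac2\pi\ln p\le p$ at every point of the interval.
\end{fact}

\begin{fact}[{Cholesky factorization with complete pivoting, \cite[Chapter 10]{Hig02}}]\label{fact:cholesky}
For a positive definite $d\times d$ matrix $\Sigma$, we can compute in $O(d^3)$ operations a factorization $\Pi\Sigma\Pi^T=US^2U^T$. Here $\Pi$ is a permutation matrix, $U$ is unit lower triangular with entries in $[-1,1]$, and $S$ is diagonal with positive nonincreasing entries.
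\end{fact}

\begin{fact}[Simplex range searching, \cite{Mat93}]\label{fact:range}
Fix $d\ge 2$ and $\gamma>0$, and let $n\le s\le n^d$. Any $n$ points in $\R^d$, with weights in a commutative semigroup, can be preprocessed in time $O(n^{1+\gamma}+s\log^\gamma n)$ so that the total weight in a query simplex can be computed in time $O(ns^{-1/d}\log^{d+1}n)$. The weights are accessed only through semigroup additions.
\end{fact}

\begin{fact}[{Transposition, \cite[Chapter 13]{BCS97}}]\label{fact:transpose}
A linear straight-line program of length $\ell$ for an $n\times k$ matrix can be converted, in time $O(\ell+n+k)$, into a linear straight-line program of length $O(\ell+n+k)$ for the transposed matrix.
\end{fact}

\begin{fact}[Large sieve, \cite{MV73}]\label{fact:sieve}
If the real numbers $\xi_a$ are separated modulo $1$ by at least $\vartheta>0$, then for all complex numbers $f_1,\dots,f_m$,
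\[
\sum_a\Big|\sum_{x=1}^mf_xe^{2\pi i\xi_ax}\Big|^2\le(m+\vartheta^{-1})\sum_{x=1}^m|f_x|^2\,.
\]
\end{fact}

\end{document}
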